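\documentclass[aps,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,braket,hyperref}
\def\tr{\mathrm{tr}}
\def\Tr{\mathrm{Tr}}
\def\Hom{\mathrm{Hom}}
\def\id{\mathrm{id}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cD{\mathcal{D}}
\def\cC{\mathcal{C}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\newcommand{\kk}[1]{|#1\rangle\!\rangle}

\begin{document}

\title{Optimal local quantum operations for Kramers-Wannier\\ and other non-invertible dualities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-invertible duality can be applied to a lattice model as a quantum operation that succeeds with some probability. We determine how large this probability can be for a device with a light cone of radius $r$. For the Kramers-Wannier duality of a ring of $N$ Ising spins, with $b$ bits of feedforward and $N$ divisible by $2r+1$, the optimal success probability and the optimal entanglement fidelity are both exactly $\min\{1,2^{\,b+1-N/(2r+1)}\}$. We give corresponding bounds for gauging any finite group on any graph. We then treat the dualities and non-invertible symmetries of fusion-category spin chains, together with all their linear combinations. Up to a constant shift of $r$, every $2r$ sites reduce the optimal probability by the factor $\sum_a d_a^2$, where $d_a$ are the quantum dimensions of the terms that occur. If entanglement may be shared in advance, the factor is $\max_a d_a^2$. The operations are explicit, and the upper bounds hold for ancillas of any size.
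\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

The Kramers-Wannier duality~\cite{KW} exchanges the ordered and disordered phases of the Ising chain, and it is the simplest non-invertible transformation of a lattice model~\cite{Shao}. On a ring of $N$ spins it is an operator $\cD$ from the Ising spins to dual (hatted) spins on the links, which intertwines the two bond algebras,
\begin{align}
\label{eq:bond}
\cD X_i=\hat Z_i\hat Z_{i+1}\cD,\qquad \cD Z_{i-1}Z_i=\hat X_i\cD .
\end{align}
Khan, Khan and Mohd~\cite{KKM} realized $\cD$ as a quantum operation. Their construction uses a staircase of gates running around the whole ring, and they find the weight $1/4$ on the relevant charge sector. Related descriptions of non-invertible symmetries by quantum operations appear in Refs.~\cite{OT,BGS,SS,HHM}. Our aim is to find the \emph{best} such operation that a device of limited reach can perform, both for the Ising ring and for general dualities.

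Some extreme cases are understood. General one-dimensional dualities have unitary circuits of linear depth~\cite{LDWV}. With an extensive amount of feedforward, constant depth suffices for abelian and solvable groups~\cite{TTVV,TVV} and for nilpotent fusion categories~\cite{LDWV}. With gates of unlimited range, the $\mathbb Z_n$ dualities have circuits of logarithmic depth~\cite{CL}. In the other direction, light-cone arguments exclude accurate shallow implementations~\cite{BHV}, and Ref.~\cite{FYHL} bounds the product of the depth and the number of measurements needed for tasks such as teleportation. To our knowledge the optimal probability and fidelity with fewer resources have not been determined, even for the Ising ring.

To pose the question, let $S^{+r}$ be the set of inputs within distance $r$ of a set $S$ of outputs. For the Ising ring it consists of the $r$ spins on either side of each link in $S$. A channel $\Lambda$ has \emph{range} $r$ if, for every $S$, its adjoint $\Lambda^*$ maps operators on $S$ to operators on $S^{+r}$. It is \emph{factorizing} if, in addition, $\Lambda^*(OO')=\Lambda^*(O)\Lambda^*(O')$ whenever $O$ and $O'$ are supported on sets with $S^{+r}\cap S'^{+r}=\emptyset$. Shallow circuits have the first property, and they have the second when their ancillas start in a product state. A quantum operation $\cE$ has range $r$ (or is factorizing of range $r$) if $\Lambda-\cE$ is completely positive for some such channel $\Lambda$. It implements an operator $K$ with weight $p$ if
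\begin{align}
\label{eq:herald}
\cE(\rho)=p\,K\rho K^\dagger
\end{align}
for all admissible inputs $\rho$. When $\|K\|=1$, the weight is the success probability on the most favourable input. We prove two results.

\medskip\noindent\textbf{Result 1.} \emph{Consider the gauging of a finite group $G$ on a finite connected graph, as an isometry on symmetric states, and let $r\geq1$. Let $k_+$ be the least number of balls of radius $r$ that cover the vertices, and $k_-$ the largest number of disjoint such balls. The optimal success probability $p$ and the optimal entanglement fidelity $\cF$ at range $r$ obey}
\begin{align}
\label{eq:R1}
|G|^{1-k_+}\leq p\leq \cF\leq |G|^{1-k_-}.
\end{align}
\emph{Feedforward with at most $M$ possible transcripts multiplies the upper bound by $M$. If $G$ is abelian and $M=|G|^b$, with $b\leq k_+-1$ an integer, it also multiplies the lower bound by $M$.}
\medskip

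In particular, for the Ising ring with $N$ divisible by $2r+1$, in every twist sector and with $b$ bits of feedforward,
\begin{align}
\label{eq:ising}
p=\cF=\min\big\{1,\;2^{\,b+1-N/(2r+1)}\big\}.
\end{align}
For other $N$ the two bounds differ by at most a factor of two. The known deterministic implementations by local gates lie at the two ends of this formula, $2r+1=N$ and $r=1$. We also have $k_+=k_-$ on every tree~\cite{MM}, and on square-lattice tori whose side is a multiple of $2r^2+2r+1$~\cite{GW}. On those tori, without feedforward, $p=|G|^{1-N/(2r^2+2r+1)}$ for every finite $G$.

The second result concerns the duality operators $D_a$ of Refs.~\cite{LDOV,LDV}, which include all fusion-category symmetries of anyon chains. Each has a quantum dimension $d_a$. The chain comes with a fixed integer $w$, defined in Sec.~\ref{sec:general}.

\medskip\noindent\textbf{Result 2.} \emph{Let $K=\sum_a c_aD_a$ have $J\geq1$ nonzero terms, on a ring of $N\geq2(r+w)$ sites with $r\geq w$. Put $k_+=\lceil N/2r\rceil$ and $k_-=\lfloor N/(2r+2w)\rfloor$. The optimal weight of $K$ at range $r$ obeys}
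\begin{align}
\label{eq:R2}
\frac1{J\,\Gamma_{k_+}}\leq p\leq\frac1{\Gamma_{k_-}},\qquad
\Gamma_k=\begin{cases}\displaystyle\sum_a d_a^{2k}|c_a|^2&\text{for all operations},\\[3mm]
\displaystyle\Big(\sum_a d_a^{2}|c_a|^{2/k}\Big)^k&\text{for factorizing operations}.\end{cases}
\end{align}
\emph{Feedforward with at most $M$ possible transcripts multiplies the upper bound by $M$.}
\medskip

For fixed coefficients this gives
\begin{align}
\label{eq:rate}
\frac{N\log\kappa}{2r+2w}-O(1)\leq-\log p\leq\frac{N\log\kappa}{2r}+O(1),
\end{align}
where $\kappa=\max_ad_a^2$ in the first case and $\kappa=\sum_ad_a^2$ in the second, and $a$ runs over the terms of $K$. The two exponents agree to leading order at large $r$.

The upper bounds come from many well-separated tests. This strategy was used in Refs.~\cite{BLLY,LLY} to show that topologically ordered states have exponentially small overlap with states made by shallow circuits. Such bounds on states cannot give Eq.~\eqref{eq:ising}, because the Choi state of $\cD$ is a cluster state, which has a constant-depth circuit. Our tests detect signalling instead. Their origin is the fact, stressed in Ref.~\cite{SS}, that the duality is local on intervals but not on disconnected sets.

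Sec.~\ref{sec:dual} defines the dualities. Sec.~\ref{sec:ops} constructs the operations and proves the lower bounds. Sec.~\ref{sec:review} recalls which devices have range $r$, and Sec.~\ref{sec:opt} proves the upper bounds and extends one of them to Hamiltonian evolution. Sec.~\ref{sec:disc} contains examples and open questions.

\section{Dualities on a graph and on a ring}
\label{sec:dual}

\subsection{Ising-Ising duality and gauging}

Place a copy of $\mathbb C[G]$ on each of the $N$ vertices of a connected graph (the input) and on each oriented edge (the output). The gauging map is
\begin{align}
D\ket{g}=\ket{z(g)},\qquad z_{(u,v)}(g)=g_u^{-1}g_v .
\end{align}
Two configurations have the same image exactly when they differ by a global left multiplication. Hence $D^\dagger D=|G|P$, where $P$ projects onto the symmetric states and $\Tr P=|G|^{N-1}$. The target in Result~1 is $V=D/\sqrt{|G|}$, and the admissible inputs are those with $\rho=P\rho P$. Distances to an edge are measured from its midpoint. Thus $S^{+r}$ consists of the vertices within graph distance $r-1$ of an endpoint of an edge in $S$.

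For $G=\mathbb Z_2$ on the ring, impose the twisted boundary conditions $Z_0=(-1)^tZ_N$ and $\hat Z_{N+1}=(-1)^{\hat t}\hat Z_1$ of Ref.~\cite{KKM}. The solution of Eq.~\eqref{eq:bond} found there is, up to a phase,
\begin{align}
\cD=\hat Z_1^{\,t}\,\mathsf H^{\otimes N}D\,Z_N^{\hat t},
\end{align}
where $\mathsf H$ is the Hadamard gate. Single-site unitaries do not affect the range, so all four twist sectors reduce to $D$.

\subsection{General dualities}
\label{sec:general}

We use the setting of Refs.~\cite{LDOV,LDV}. Let $\cC$ be a unitary fusion category with simple objects $y$, and put $\Delta=\sum_yd_y^2$. Let $Y$ be an object such that $Y^{\otimes w}$ contains every simple object. Every higher power of $Y$ then does so too. Let $\cM$ and $\cN$ be indecomposable unitary right $\cC$-module categories, with simple objects $m$ and $n$ respectively.

We take the following standard facts from Refs.~\cite{EGNO,Sch}. Each module category has a positive trace $\tr$ on endomorphisms, which is unchanged by first taking the partial trace over an object of $\cC$. We normalize $d_m=\tr\,1_m$ by $\sum_md_m^2=\Delta$. The multiplicity $N_{my}^{m'}$ of $m'$ in $m\otimes y$ then satisfies the Perron-Frobenius relations
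\begin{align}
\label{eq:PF}
\sum_{m'}N_{my}^{m'}d_{m'}=d_yd_m,\qquad \sum_{m}N_{my}^{m'}d_{m}=d_yd_{m'},\qquad \sum_yN_{my}^{m'}d_y=d_md_{m'} .
\end{align}
The same holds for $\cN$. We reserve $\Tr$ for the ordinary trace on a Hilbert space.

Give $H^Y_{mm'}=\Hom(m',m\otimes Y)$ the inner product defined by $f^\dagger f'=\langle f,f'\rangle1_{m'}$. Each input site carries $\bigoplus_{m,m'}H^Y_{mm'}$. A state of the ring is admissible if the right label of each site equals the left label of the next. The map $f\otimes f'\mapsto(f\otimes1)f'$ identifies the admissible states of $L$ consecutive sites unitarily with $\bigoplus H^{Y^{\otimes L}}_{mm'}$, on which the bond algebra $\mathrm{End}(Y^{\otimes L})$ acts. The output chain is built in the same way from $\cN$, with spaces $\hat H^Y_{nn'}$. Channels act on the full tensor products of the site spaces.

The label $a$ runs over the isomorphism classes of simple unitary module functors $F:\cM\to\cN$. We suppress the unitary isomorphism $F(m\otimes Y)\cong F(m)\otimes Y$. Decompose every $F(m)$ into simple objects, using isometries $\iota_\mu:n_\mu\to F(m_\mu)$ with $\sum_{\mu:m_\mu=m}\iota_\mu\iota_\mu^\dagger=1$. The bond label $\mu$ is understood to include $a$. With $s_\mu^2=d_{n_\mu}/d_{m_\mu}$ we have, for fixed $a$,
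\begin{align}
\label{eq:dim}
\sum_{\mu:\,m_\mu=m}s_\mu^2=\sum_{\mu:\,n_\mu=n}s_\mu^{-2}=d_a .
\end{align}
Indeed, the multiplicity matrix of $F$ intertwines the fusion matrices. It and its transpose therefore send each of the Perron-Frobenius vectors $(d_m)$ and $(d_n)$ to a multiple of the other. The two multiples agree because the vectors have equal norms, and their common value is the quantum dimension $d_a$.

The duality is the matrix product operator
\begin{align}
\label{eq:MPO}
D_a=\sum_{\mu_1,\dots,\mu_N}A^{\mu_N\mu_1}\otimes A^{\mu_1\mu_2}\otimes\cdots\otimes A^{\mu_{N-1}\mu_N},\qquad
A^{\mu\nu}f=(\iota_\mu^\dagger\otimes1)F(f)\,\iota_\nu .
\end{align}
Here $A^{\mu\nu}$ maps $H^Y_{m_\mu m_\nu}$ to $\hat H^Y_{n_\mu n_\nu}$ and vanishes on the other summands. The same formula defines $A^{\mu\nu}$ for any object in place of $Y$. By completeness of the $\iota_\mu$, contracting $L$ tensors gives the tensor for $Y^{\otimes L}$. Since $F$ is a module functor, the tensors commute with the action of morphisms of $\cC$. Hence $D_a$ intertwines the bond algebras, as in Eq.~\eqref{eq:bond}. For $\cM=\cN$ the $D_a$ are the symmetries of the chain.

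We will need the maps that move a duality defect by one site,
\begin{align}
\label{eq:move}
U_L\big(f\otimes\ket\nu\big)=\sum_\mu\ket\mu\otimes A^{\mu\nu}f,\qquad
U_R\big(\ket\mu\otimes f\big)=\sum_\nu\frac{s_\nu}{s_\mu}\,A^{\mu\nu}f\otimes\ket\nu ,
\end{align}
defined when the label $m$ of the defect matches the adjacent label of $f$. The map $U_L$ is unitary onto the outputs with matching labels $n$. It is the change of basis between the two orthogonal decompositions $F(f)\iota_\nu$ and $(\iota_\mu\otimes1)g$ of $\Hom(n',F(m)\otimes Y)$. In particular,
\begin{align}
\label{eq:coiso}
\sum_\nu A^{\mu\nu}A^{\mu\nu\dagger}=\text{the projector onto the left output label }n_\mu .
\end{align}
The map $U_R$ is an isometry. To check this we may assume that $f$ and $f'$ have the same right label $m'$ and that $n_\mu=n_{\mu'}$, since otherwise the images are orthogonal. The partial trace of $f'f^\dagger$ over $Y$ vanishes unless $m_\mu=m_{\mu'}$, and it then equals $(d_{m'}/d_{m_\mu})\langle f,f'\rangle1$. As $F$ commutes with this partial trace,
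\begin{align}
\sum_\nu s_\nu^2\langle A^{\mu\nu}f,A^{\mu'\nu}f'\rangle
=\frac1{d_{m'}}\tr\big[F(f)^\dagger(\iota_\mu\iota_{\mu'}^\dagger\otimes1)F(f')\big]
=s_\mu^2\,\delta_{\mu\mu'}\langle f,f'\rangle ,
\end{align}
which is the required identity.

\section{Construction of the operations}
\label{sec:ops}

\subsection{Gauging}

Choose $k=k_+$ roots $v_1,\dots,v_k$ such that every vertex is within distance $r$ of a root. Give every other vertex a parent that is one step closer to the set of roots. This defines a spanning forest of depth at most $r$. First compute $z_e$ into an ancilla for each edge $e$ outside the forest. Then, working inwards from the leaves, replace each $g_v$ by the variable of the edge joining $v$ to its parent. These are reversible local gates, and on a graph of bounded degree they have depth $O(r)$. They realize the isometry
\begin{align}
\ket g\mapsto\ket{z(g)}\otimes\ket{g_{v_1},\dots,g_{v_k}} .
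\end{align}

Let $\Lambda$ be the channel obtained by discarding the roots. We claim that it has range $r$. Take an operator $O$ on a set $S$ of edges, and write $h_v=g'_vg_v^{-1}$. The matrix element $\bra{g'}\Lambda^*(O)\ket g$ vanishes unless $h$ is trivial on the roots and takes equal values at the two ends of every edge outside $S$. When these conditions hold it equals $\bra{z_S(g')}O\ket{z_S(g)}$. The conditions allow $h_v\neq1$ only if the path from $v$ to its root contains an edge of $S$, and then $v\in S^{+r}$. They involve $h$ alone, and $z_S$ involves only the endpoints of $S$. So $\Lambda^*(O)$ acts as the identity outside $S^{+r}$.

Now measure each root, and accept if all are found in the uniform superposition. The Kraus operator is $|G|^{-k/2}D=|G|^{(1-k)/2}V$. This proves the lower bound in Eq.~\eqref{eq:R1}.

For abelian $G$ we can correct some outcomes by the string operators of Ref.~\cite{TTVV}. Measuring the roots in the basis of characters gives the Kraus operators $|G|^{-k/2}D\prod_j\bar\chi_j(g_{v_j})$. Broadcast $\chi_1,\dots,\chi_b$, and apply the phase $\prod_{j\leq b}\chi_j(g_{v_k}^{-1}g_{v_j})$. It is a product of single-edge phases along paths ending at $v_k$, so it does not affect the range. Accept if $\chi_{b+1},\dots,\chi_{k-1}$ are trivial and $\chi_k=\prod_{j\leq b}\bar\chi_j$. Each of the $|G|^b$ accepted outcomes gives $|G|^{-k/2}D$, and hence $p=|G|^{b+1-k}$.

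\subsection{General dualities}

The elementary steps here are the creation, motion and fusion of defects used in Ref.~\cite{LDWV}. Cut the ring into $k=k_+$ blocks of at most $2r$ sites. In a block with sites $1,\dots,\ell$, put $i_0=\lceil\ell/2\rceil$ and proceed as follows.
\begin{enumerate}
\item Controlled on the right label $m$ of site $i_0$, prepare two defect registers in the state $d_a^{-1/2}\sum_{\mu:m_\mu=m}s_\mu\ket\mu\ket\mu$.
\item Move the first register through the sites $i_0,\dots,1$ with $U_L$. Move the second through $i_0+1,\dots,\ell$ with $U_R$.
\item Controlled on the right output label $n$ of site $\ell$, project the second register of this block and the first register of the next block onto $d_a^{-1/2}\sum_{\nu:n_\nu=n}s_\nu^{-1}\ket\nu\ket\nu$.
\end{enumerate}
Both states are normalized by Eq.~\eqref{eq:dim}. Every gate is therefore a partial isometry, and so is one outcome of an instrument on the same registers. We reject the run if any other outcome occurs.

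After step 2 a block has been mapped by $d_a^{-1/2}\sum_{\mu,\nu}s_\nu\ket\mu\otimes A^{\mu\nu}\otimes\ket\nu$. Step 3 cancels $s_\nu$, contracts neighbouring bond labels and supplies another $d_a^{-1/2}$. The accepted Kraus operator is thus $d_a^{-k}D_a$, and the circuit has depth $r+O(1)$.

The past of an output site other than $\ell$ contains only the inputs between that site and $i_0$. The past of site $\ell$ also contains the next block up to its middle site. All these inputs lie within distance $r$, so the channel that ignores the outcomes has range $r$. Every gate has an input site in its own past. If $S^{+r}$ and $S'^{+r}$ are disjoint, the pasts of $S$ and $S'$ therefore share no gate, and the channel is factorizing.

For a linear combination, number its terms $a=0,\dots,J-1$ and give each block a label register that controls steps 1 and 3. In the factorizing version this register is prepared, as part of step 1, in the state $\sum_a\sqrt{t_a}\ket a$ with $t_a\propto d_a^2|c_a|^{2/k}$. In the other version the $k$ registers are shared beforehand in the state $\sum_a\sqrt{t_a}\ket{a\cdots a}$ with $t_a\propto d_a^{2k}|c_a|^2$. The phases of the $c_a$ are inserted in one block. Step 3 succeeds only when neighbouring labels agree, so the two versions give the moduli $(t_a/d_a^2)^{k/2}$ and $\sqrt{t_a}\,d_a^{-k}$ to the term $a$. With the respective $\Gamma_k$ of Eq.~\eqref{eq:R2}, both produce
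\begin{align}
\Gamma_k^{-1/2}\sum_ac_aD_a\otimes\ket{a\cdots a}.
\end{align}
Finally, measure each label register in the Fourier basis of $\mathbb Z_J$, and accept if the outcomes add up to zero. There are $J^{k-1}$ such outcomes, each with Kraus operator $J^{-k/2}\Gamma_k^{-1/2}K$. The total weight is $1/(J\Gamma_k)$, which is the lower bound in Eq.~\eqref{eq:R2}.

\section{A short review of operations with a light cone}
\label{sec:review}

Channels of range $r$ are a lattice version of the causal operations of Ref.~\cite{BGNP}. They and the factorizing channels correspond to the causality-preserving and locality-preserving channels of Ref.~\cite{PC}.

Consider a depth-$r$ circuit of nearest-neighbour gates and measurements on the ring of Sec.~\ref{sec:general}. Its ancillas may have any size, and any state that is independent of the input. Ignoring the outcomes gives a channel $\Lambda$. All gates outside the past of $S$ cancel in $\Lambda^*(O)$, so $\Lambda$ has range $r$. If the ancillas start in a product state, disjoint pasts are independent and $\Lambda$ is factorizing. Any rule for accepting runs, however nonlocal, defines an operation $\cE$ with $\Lambda-\cE$ completely positive.

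With feedforward, the device may at any stage broadcast classical data, on which later gates depend. Let $M$ be the number of possible complete transcripts, so that $b$ bits means $M\leq2^b$. The final decision to accept is not counted. The device has range $r$ if, for each transcript, the circuit with its gates frozen according to that transcript has range $r$, and likewise for the factorizing property. The accepted runs with a given transcript are among the runs of this frozen circuit. Hence the device performs a sum of at most $M$ operations of range $r$.

This accounts for the factor $M$ in both results. The entanglement fidelity of an operation with Kraus operators $E_i$,
\begin{align}
\label{eq:fid}
\cF(\cE)=\sum_i\left|\frac{\Tr(V^\dagger E_i)}{\Tr P}\right|^2 ,
\end{align}
is additive in $\cE$. It equals $p$ when $\cE$ implements $V$ with weight $p$, and for a channel it is the usual entanglement fidelity on the symmetric subspace. In Result~2, the right side of Eq.~\eqref{eq:herald} has a single Kraus operator. Each of the $M$ summands therefore implements $K$, and their weights add up to $p$. From now on we may take $M=1$.

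\section{Optimality of the quantum operations}
\label{sec:opt}

Both upper bounds use the same scheme. We entangle the input with a reference in a pure state $\Phi$, and write $\langle O\rangle=\Tr[O\,(\Lambda\otimes\id)(\ket\Phi\!\bra\Phi)]$. Suppose that commuting projectors $T_1,\dots,T_k$ all fix a unit vector $\Psi$. Then
\begin{align}
\label{eq:scheme}
\bra\Psi(\cE\otimes\id)(\ket\Phi\!\bra\Phi)\ket\Psi\leq\langle T_1\cdots T_k\rangle .
\end{align}
We take $\Psi$ to be the ideal output. The tests will read only outputs that lie beyond the reach of $k$ chosen input regions, which we call probes.

\subsection{Why can Kramers-Wannier not be done better?}

Let $\Phi=|G|^{-N/2}\sum_g\ket g\ket g$, and let $\Psi=(D\otimes1)\Phi$, which is a unit vector. Since $\bra\Psi E_i\otimes1\ket\Phi=\Tr(D^\dagger E_i)/|G|^N$, the left side of Eq.~\eqref{eq:scheme} equals $\cF(\cE)/|G|$.

Choose $k=k_-$ disjoint balls $B_j$ of radius $r$. Their centres are the probes. Let $S$ be the set of edges that leave some ball. Both endpoints of such an edge have distance at least $r$ from every centre, so $S^{+r}$ contains no probe.

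On output and reference together, make the unitary change of variables
\begin{align}
\tilde z_{(u,v)}=g_u\,z_{(u,v)}\,g_v^{-1}\qquad\text{for }(u,v)\in S,
\end{align}
where $g$ is the configuration of the reference. In the new variables, let $L_j(h)$ multiply $g_v$ on the left by $h$ for every $v\in B_j$, and set
\begin{align}
T_j=\frac1{|G|}\sum_{h\in G}L_j(h).
\end{align}
These are commuting projectors. In the original variables they act only on the reference and on the edges in $S$. They fix $\Psi$, because in that state $\tilde z=1$ on $S$, while on every other edge $g_u^{-1}g_v$ is unchanged by $L_j(h)$.

The operator $(\Lambda^*\otimes\id)(T_1\cdots T_k)$ acts trivially on the input probes. Tracing these out of $\Phi$ leaves their references maximally mixed and uncorrelated with everything else. We may therefore replace $T_1\cdots T_k$ by its normalized partial trace over those references. The change of variables does not involve the probes, and left multiplication by $h\neq1$ is traceless. The partial trace is thus $|G|^{-k}$ times the identity, and
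\begin{align}
\langle T_1\cdots T_k\rangle=|G|^{-k}
\end{align}
for \emph{every} channel of range $r$. Eq.~\eqref{eq:scheme} gives $\cF\leq|G|^{1-k_-}$, which completes the proof of Result~1.

\subsection{Orthogonality of the duality tensors}

For general dualities, the tracelessness just used is replaced by a Schur orthogonality relation. Relations of this type are known~\cite{BLV}. We derive the one we need in order to fix its normalization.

Consider a site built from the object $Y_0=\bigoplus_yy$, with tensors $A^{\mu\nu}$. Let $\sigma$ act on its summand $H^y_{mm'}$ as the number $d_y/(d_md_{m'})$. By Eq.~\eqref{eq:PF}, the block $\sigma_{mm'}$ of $\sigma$ with fixed labels is a density matrix. We claim that
\begin{align}
\label{eq:schur}
\Tr\big(\sigma A^{\mu\nu\dagger}A^{\mu'\nu'}\big)=\delta_{\mu\mu'}\delta_{\nu\nu'}\,\frac{s_\mu^2}{d_a},
\end{align}
where $\mu,\nu$ belong to a functor $F$ with label $a$, and $\mu',\nu'$ to a functor $F'$ with label $a'$.

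On families $\phi=(\phi_m:F'(m)\to F(m))$, define
\begin{align}
\langle\phi,\psi\rangle=\sum_md_m\tr(\phi_m^\dagger\psi_m),\qquad
(\Theta_y\phi)_{m'}=\sum_{m,f}\frac{d_m}{d_{m'}}F(f)^\dagger(\phi_m\otimes1_y)F'(f),
\end{align}
where $f$ runs over an orthonormal basis of $H^y_{mm'}$. The map $\Theta_y$ is additive in $y$, and composing bases gives $\Theta_{y'}\Theta_y=\Theta_{y\otimes y'}$. It follows that $\eta=\Delta^{-1}\sum_yd_y\Theta_y\phi$ obeys $\Theta_y\eta=d_y\eta$ for all $y$. Write $\|x\|_2^2=\tr(x^\dagger x)$. Using $\sum_{m',f}ff^\dagger=1$ and Eq.~\eqref{eq:PF}, we find
\begin{align}
\sum_{m,m',f}d_m\big\|(\eta_m\otimes1_y)F'(f)-F(f)\eta_{m'}\big\|_2^2
=2d_y\langle\eta,\eta\rangle-2\,\mathrm{Re}\langle\eta,\Theta_y\eta\rangle=0 .
\end{align}
Every term vanishes, which says that $\eta$ is a morphism of module functors. By simplicity, $\eta=0$ if $a\neq a'$, and $\eta$ is a multiple of the identity if $a=a'$. In the second case $\langle1,\Theta_y\phi\rangle=d_y\langle1,\phi\rangle$ and $\langle1,1\rangle=d_a\Delta$, so the multiple is $\langle1,\phi\rangle/(d_a\Delta)$.

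The left side of Eq.~\eqref{eq:schur} vanishes unless $\mu$ and $\mu'$ share their objects $m,n$, and $\nu$ and $\nu'$ share their objects $m',n'$. In that case choose $\phi_m=\iota_\mu\iota_{\mu'}^\dagger$, with all other components zero. By Eq.~\eqref{eq:MPO}, the left side is the scalar $(\Delta/d_m^2)\,\iota_\nu^\dagger\eta_{m'}\iota_{\nu'}$. For $a=a'$ we have $\langle1,\phi\rangle=d_md_n\delta_{\mu\mu'}$, and Eq.~\eqref{eq:schur} follows.

\subsection{The bound for general dualities}
\label{sec:genbound}

\emph{The input.} Let $k=k_-$. Choose $2k$ intervals of $w$ sites around the ring, separated by $2k$ buffers of at least $r$ sites. The intervals are alternately probes and witnesses, in the order $P_1,W_1,\dots,P_k,W_k$. The set $W_j^{+r}$ lies within $W_j$ and its two buffers. These sets are therefore pairwise disjoint, and they contain no site of a probe.

A fixed isometry $Y_0\to Y^{\otimes w}$ embeds the site space of the previous subsection in each interval, on both the input and the output chain, and intertwines the tensors $A^{\mu\nu}$. Give each interval a conjugate copy of the input space $\bigoplus H^{Y_0}_{mm'}$ as its reference, and write $\kk x=\sum_fxf\otimes\bar f$ with $f$ running over an orthonormal basis.

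For a buffer of length $L\geq w$, fix an isometry $v:1\to Y^{\otimes L}$. It gives unit vectors $v_m=1_m\otimes v$ and $\hat v_n=1_n\otimes v$. By Eq.~\eqref{eq:MPO}, the tensor of the buffer sends $v_{m_\mu}$ to $\delta_{\mu\nu}\hat v_{n_\mu}$. We take as input
\begin{align}
\label{eq:Phi}
\Phi=\sum_{m_1,\dots,m_{2k}}\ \bigotimes_{i=1}^{2k}\frac{d_{m_i}}{\sqrt\Delta}\,\kk{\sqrt{\sigma_{m_{i-1}m_i}}}\otimes v_{m_i},
\end{align}
with indices read cyclically. This is an admissible unit vector.

\emph{The ideal outputs.} By Eq.~\eqref{eq:schur}, the vectors
\begin{align}
|\mu\nu)=\sqrt{d_a}\,s_\mu^{-1}\kk{A^{\mu\nu}\sqrt\sigma}
\end{align}
of an output interval and its reference are orthonormal, also for different $a$. In terms of them,
\begin{align}
\label{eq:Psi}
\Psi_a=(D_a\otimes1)\Phi=\sum_{\mu_1,\dots,\mu_{2k}}\ \bigotimes_{i=1}^{2k}\sqrt{q_{\mu_i}}\;|\mu_{i-1}\mu_i)\otimes\hat v_{n_{\mu_i}},\qquad
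q_\mu=\frac{d_{m_\mu}d_{n_\mu}}{d_a\Delta}.
\end{align}
Eq.~\eqref{eq:dim} gives $\sum_\mu q_\mu=1$ for each $a$, so the $\Psi_a$ are orthonormal. Define
\begin{align}
\Omega_a=\bra{\Psi_a}(\cE\otimes\id)(\ket\Phi\!\bra\Phi)\ket{\Psi_a}.
\end{align}
If $\cE$ implements $K$ with weight $p$, then $\Omega_a=p|c_a|^2$.

\emph{The tests.} Fix $a$. On the output $W_j$ and its reference, let $\Pi_j^a$ project onto the span of the $|\mu\nu)$ of type $a$. This span is the tensor product of a left factor with basis $\ket\mu$ and a right factor with basis $\ket\nu$.

The test for $P_j$ acts on the right factor of $W_{j-1}$, the reference $R_j$ of $P_j$, and the left factor of $W_j$. Let $g$ run over orthonormal bases of all the spaces $\hat H^y_{nn'}$, and put
\begin{align}
\label{eq:test}
\ket{\tau_g}=\frac1{\sqrt{d_a}}\sum_{\mu,\nu}s_\mu^{-1}\ket\mu\otimes\overline{A^{\mu\nu\dagger}g}\otimes\ket\nu,\qquad
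T_j=\sum_g\ket{\tau_g}\!\bra{\tau_g}.
\end{align}
We extend $T_j$ by zero outside the range of $\Pi^a_{j-1}\Pi^a_j$. The $\tau_g$ are orthonormal by Eqs.~\eqref{eq:coiso} and~\eqref{eq:dim}, so $T_j$ is a projector. Different tests act on different tensor factors within the ranges of the $\Pi_j^a$, so they commute.

To see that they fix $\Psi_a$, expand each probe using $\kk x=\sum_gg\otimes\overline{x^\dagger g}$. For $g\in\hat H^y_{nn'}$ the weight that occurs is
\begin{align}
q_\mu q_\nu\frac{d_y}{d_{m_\mu}d_{m_\nu}}=\frac{d_nd_{n'}d_y}{d_a^2\Delta^2},
\end{align}
which depends only on $g$. Eq.~\eqref{eq:Psi} therefore becomes a tensor product over the probes,
\begin{align}
\Psi_a=\bigotimes_{j=1}^k\ \sum_g\frac{\sqrt{d_nd_{n'}d_y}}{\Delta}\,(\hat v_n\otimes g\otimes\hat v_{n'})\otimes\ket{\tau_g},
\end{align}
and $T_j\Psi_a=\Psi_a$.

The property that replaces tracelessness follows by applying Eq.~\eqref{eq:schur} to Eq.~\eqref{eq:test}:
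\begin{align}
\label{eq:markov}
\Tr_{R_j}\big(\sigma_{mm'}T_j\big)=\frac1{d_a^2}\sum_{\mu:\,m_\mu=m}\ket\mu\!\bra\mu\otimes\sum_{\nu:\,m_\nu=m'}\ket\nu\!\bra\nu
\ \leq\ \frac{\Pi^a_{j-1}\Pi^a_j}{d_a^2}.
\end{align}
This is a lattice analogue of the Markov property of the Jones projection at index $d_a^2$~\cite{Jones}.

\emph{The estimate.} The only outputs read by the tests are the witnesses. Hence $(\Lambda^*\otimes\id)(T_1\cdots T_k)$ acts trivially on the input probes, and we may trace them out of $\Phi$. Every $m_i$ is an end label of a probe, so this turns the $m_i$ into independent classical variables with distribution $d_m^2/\Delta$. Given their values, the state is a product. Each $R_j$ is in a state $\sigma_{mm'}$. Each witness, with its reference and its two buffers, is in a pure state that depends only on its own two labels.

We can now evaluate the traces over all $R_j$ with Eq.~\eqref{eq:markov}. The resulting operators commute, and $\Lambda^*$ is completely positive, so
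\begin{align}
\label{eq:master}
\Omega_a\leq\langle T_1\cdots T_k\rangle\leq d_a^{-2k}\,\pi_a,\qquad\pi_a=\langle\Pi_1^a\cdots\Pi_k^a\rangle .
\end{align}
The projectors $\Pi_j^a$ for different $a$ are orthogonal, so $\sum_a\pi_a\leq1$. Every operation of range $r$ thus obeys
\begin{align}
\label{eq:kraft1}
\sum_ad_a^{2k}\,\Omega_a\leq1 .
\end{align}

Suppose next that $\Lambda$ is factorizing. Different witnesses have independent labels, so $\Phi$ restricts to a product state on the sets $W_j^{+r}$ with their references. Therefore $\pi_a=\prod_j\langle\Pi_j^a\rangle$. The inequality of arithmetic and geometric means gives $\sum_a\pi_a^{1/k}\leq k^{-1}\sum_{j,a}\langle\Pi_j^a\rangle\leq1$. Every factorizing operation of range $r$ thus obeys
\begin{align}
\label{eq:kraft2}
\sum_ad_a^{2}\,\Omega_a^{1/k}\leq1 .
\end{align}
Substituting $\Omega_a=p|c_a|^2$ into Eqs.~\eqref{eq:kraft1} and~\eqref{eq:kraft2} gives $p\leq1/\Gamma_{k_-}$ in both cases. This completes the proof of Result~2.

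The two inequalities did not assume Eq.~\eqref{eq:herald}, so they also constrain approximate implementations. In general, $\Omega_a$ is the success probability on $\Phi$ multiplied by the fidelity of the accepted state with $\Psi_a$.

\subsection{Light cones with tails}

Hamiltonian evolution has no strict light cone. Simply adding the Lieb-Robinson error to Eq.~\eqref{eq:master} would overwhelm its exponentially small right side, so we remove the tests one at a time.

Let $U$ be the evolution for time $t$ of the ring and its ancillas, under bounded finite-range interactions. The output is a subsystem of each site, and the ancillas start in an arbitrary state, which we purify and include in $\Phi$. The Lieb-Robinson bound~\cite{LR,BHV} provides constants $C,v,\xi$, independent of $N$ and $t$, with the following property. For a unitary $u$ on an input probe and any $x\geq0$, there is an operator $u_x$ supported within distance $x$ of the probe such that
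\begin{align}
\|UuU^\dagger-u_x\|\leq\epsilon(x)=Ce^{(vt-x)/\xi}.
\end{align}

Fix $a$ with $d_a>1$. Use the tests of Sec.~\ref{sec:genbound} for some $r\geq w$, and put $L=2(r+w)$. For a set $I$ of tests, let $T_I$ be their product. Let $\alpha_n$ be the maximum of $\|T_IU\Phi'\|$ over all $I$ with $n$ elements and all $\Phi'$ obtained from $\Phi$ by unitaries on the separate input probes. Put $\alpha_n=1$ for $n\leq0$. The sequence $\alpha_n$ is non-increasing, and $\Omega_a\leq\alpha_k^2$.

For $j\in I$ and a unitary $u$ on $P_j$,
\begin{align}
\|T_IU\Phi'\|\leq\|T_IUu\Phi'\|+\big\|[T_I,UuU^\dagger]\,U\Phi'\big\| .
\end{align}
Average over $u$ with the Haar measure. This erases the input on $P_j$ and leaves $R_j$ in the state $\sigma_{mm'}$, given the end labels. By Eq.~\eqref{eq:markov}, the mean square of the first term is at most $d_a^{-2}\alpha_{n-1}^2$.

For the second term, write $UuU^\dagger=u_r+\sum_{h\geq1}\delta_h$ with $\delta_h=u_{r+hL}-u_{r+(h-1)L}$. The operator $u_r$ commutes with all the tests. The operator $\delta_h$ reaches at most $2h$ consecutive witnesses, so it commutes with all but at most $2h+1$ tests. The remaining tests can be moved onto $U\Phi'$. A commutator of $\delta_h$ with a projector has norm at most $\|\delta_h\|$, and hence
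\begin{align}
\alpha_n\leq\frac{\alpha_{n-1}}{d_a}+2\sum_{h\geq1}\epsilon\big(r+(h-1)L\big)\,\alpha_{n-2h-1}.
\end{align}
Define $\lambda=d_a^{-1}+2\sum_{h\geq1}d_a^{2h}\,\epsilon(r+(h-1)L)$. If $\lambda\leq1$, induction on $n$, using $\lambda\geq1/d_a$, gives $\alpha_n\leq\lambda^n$. The choice $r=\lceil vt+\xi\ln t\rceil$ gives $\lambda=d_a^{-1}+O(1/t)$ at large $t$. Since $k\geq N/L-1$, we obtain
\begin{align}
\label{eq:LR}
\Omega_a\leq d_a^{\,2-(1-o(1))N/vt},
\end{align}
where $o(1)\to0$ as $t\to\infty$, uniformly in $N$. The upper bound for a single duality thus persists for Hamiltonian evolution, with $r$ replaced by $vt$.

\section{Discussion}
\label{sec:disc}

We have found how well a duality can be performed by a quantum operation of limited range. For a single duality the optimal probability is $d_a^{-N/r}$ to leading order in the exponent, and shared entanglement does not improve that exponent. This gives the quantum dimension an operational meaning. A different one, in terms of secret sharing, was found for the total quantum dimension in Ref.~\cite{FNO}.

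As an example, take the golden chain~\cite{Feiguin}, for which $Y=\tau$ and $w=2$. Its non-invertible symmetry $D_\tau$ has quantum dimension and norm $\varphi=(1+\sqrt5)/2$. The optimal probability of applying $D_\tau/\varphi$ lies between $\varphi^{2-2\lceil N/2r\rceil}$ and $\varphi^{2-2\lfloor N/(2r+4)\rfloor}$. The projector $(1+\varphi D_\tau)/(1+\varphi^2)$ onto a symmetry sector has $\kappa=1+\varphi^2$ in Eq.~\eqref{eq:rate} for circuits with product ancillas. Shared entanglement lowers this to $\kappa=\varphi^2$.

The same comparison clarifies the role of the charge projectors in Ref.~\cite{KKM}. Let $Q=\prod_iX_i$. With product ancillas, both the duality and the projector $(1+Q)/2$ have $\kappa=2$. With shared entanglement the projector has $\kappa=1$, while the duality still has $\kappa=2$. The exponential cost of the Kramers-Wannier operation therefore does not come from selecting a charge sector. It comes from the signal that the duality carries across each light cone.

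Several questions remain open. Result~2 fixes the optimum only up to the shift $r\to r+w$ and the factor $J$. We have shown that the gain from feedforward is attained only for abelian gauging, and we have not given a Hamiltonian protocol that matches Eq.~\eqref{eq:LR}. It would also be useful to find the analogue of Result~2 for dualities in higher dimensions that are not of the form treated in Result~1.

\end{document}
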